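\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\out}{\ell_{\mathrm{out}}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\APP}{\textsc{App}}
\newcommand{\LRAPP}{\textsc{LRApp}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\kw}[1]{\ \textbf{#1}\ }

\title{Angels as Coins: A Short Proof of the Complexity Bounds\\ for Linear Ranking Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a linear ranking supermartingale for an affine probabilistic program. Chatterjee, Fu, Novotn\'y and Hasheminezhad proved that this problem is
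\begin{enumerate}
\item in \PSPACE, through quadratic constraints;
\item solvable in polynomial time, through linear constraints, when all non-determinism is demonic;
\item \NP-hard when all non-determinism is angelic, even without probability.
\end{enumerate}
We give a short proof of this theorem. Firstly, both upper bounds come from one application of Farkas' Lemma, which shows that on a convex set an angelic choice is worth as much as a coin of unknown bias. Secondly, the lower bound comes from a two-line ranking function that charges only for choices already made. Finally, we reprove their companion theorem on termination time without any concentration inequality.
\end{abstract}

\section{Introduction}

\paragraph{Probabilistic Programs and Non-determinism.}
An affine probabilistic program updates real variables by affine expressions that may contain random samples. A branch may be decided by a linear test, by a coin, by a \emph{demon} who opposes termination, or by an \emph{angel} who works towards it.

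\paragraph{Qualitative and Quantitative Termination Questions.}
A standard certificate of termination is a ranking supermartingale: a quantity that is non-negative while the program runs and falls in expectation at every step. The qualitative task is to find a linear certificate of this kind. The quantitative task is to extract information about the running time from it.

\paragraph{Previous Results.}
Farkas' Lemma has long been used to synthesize linear ranking functions~\cite{CS01,PR04}. Chakarov and Sankaranarayanan~\cite{CS13} carried the method over to probabilistic programs. Chatterjee, Fu, Novotn\'y and Hasheminezhad~\cite{CFNH} added both kinds of non-determinism and proved the three bounds listed in the abstract. These bounds form their main theorem~\cite[Theorem~2]{CFNH}. A second theorem~\cite[Theorem~5]{CFNH} covers the quantitative questions. Our numbering and comparisons refer to the arXiv version of their paper.

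\paragraph{Our Focus.}
Our aim is a simpler proof of the main theorem in full generality. In particular, we allow strict inequalities, disjunctive guards, and invariants that are neither convex nor inductive. We use no result of~\cite{CFNH}.

\paragraph{Our Contributions.}
\begin{enumerate}
\item \emph{Upper bounds.} The proof in~\cite{CFNH} derives six encodings separately, using Farkas' Lemma for five of them and Motzkin's Transposition Theorem for the angel. We observe that all six conditions say the same thing: a maximum of affine functions is non-negative on a convex set. One lemma encodes this statement, and the encoding is linear whenever the maximum has a single term.

\item \emph{Lower bound.} We keep the 3-SAT program of~\cite{CFNH}, with one constant changed, and replace its certificate. The original certificate tracks every variable at every location through a four-case family of affine forms, and treats wrong choices separately. Ours ignores the variables that are about to be overwritten. This removes the case distinctions and the estimates that go with them. The converse direction needs no martingale theory.

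\item \emph{Quantitative questions.} In a separate section, which the main proof does not use, we derive the second theorem from the inequality $e^u\le 1+u+u^2$.
\end{enumerate}

\section{Preliminaries}

\subsection{Basic Notations}
A \emph{cell} is a subset of $\R^n$ given by finitely many inequalities $g\ge0$ or $g>0$ with $g$ affine. Cells are called linear assertions in~\cite{CFNH}. All numbers in an input are rational and written in binary.

\subsection{Affine Probabilistic Programs}
We follow the model of~\cite{CFNH}. An affine probabilistic program (\APP) is built from affine assignments, \textbf{skip}, sequencing, \textbf{while} and \textbf{if}. Tests are Boolean combinations of linear inequalities, and the test of an \textbf{if} may also be \textbf{angel}, \textbf{demon} or \textbf{prob}$(p)$. A guard is \emph{simple} if it is a conjunction or a disjunction of linear inequalities.

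A program is given together with its normalized game structure. This has one \emph{location} for each assignment, \textbf{skip} and test, and a terminal location $\out$ with an idle self-loop. A \emph{configuration} is a pair $(\ell,x)$ of a location and a valuation $x\in\R^n$. The initial configuration is $(\ell_0,x_0)$. A transition $\tau=(\ell,f,\ell')$ leads from $(\ell,x)$ to $(\ell',f(x,r))$. Here $f$ is affine, and $r$ is a fresh sample of a random vector whose mean $\bar r$ is part of the input.
\begin{itemize}
\item At a \emph{deterministic} location, the outgoing transitions carry guards that partition $\R^n$. Each guard is given as a finite union of cells.
\item At a \emph{probabilistic}, \emph{demonic} or \emph{angelic} location, $x$ is left unchanged. The transition is chosen by a given distribution $\Pr$, by the demon's scheduler $\pi$, or by the angel's scheduler $\sigma$, respectively. Schedulers may depend on the history.
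\end{itemize}
We write $T$ for the number of steps taken to reach $\out$.

\section{The Class \LRAPP}

A \emph{linear invariant} $I$ assigns a finite set $I(\ell)$ of cells to each location, so that $x\in\bigcup I(\ell)$ for every reachable configuration $(\ell,x)$.

Let $\eta=(\eta_\ell)_\ell$ be a family of functions $\R^n\to\R$. To a transition $(\ell,f,\ell')$ attach the value $\eta_{\ell'}(f(x,\bar r))$. The \emph{pre-expectation} $\pre_\eta(\ell,x)$ is the value of the enabled transition if $\ell$ is deterministic. If $\ell$ is probabilistic, demonic or angelic, it is respectively the average, the maximum or the minimum of the values of the outgoing transitions.

\begin{definition}[\cite{CFNH}]
The family $\eta$ is a \emph{linear ranking-supermartingale map} (LRSM) for $I$ if there are $\epsilon\ge1$ and $K,K'\le-1$ such that, for all $\ell$ and all $x\in\bigcup I(\ell)$:
\begin{itemize}
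\item[C1.] $\eta_\ell$ is affine;
\item[C2.] $\eta_\ell(x)\ge0$ if $\ell\ne\out$;
\item[C3.] $K'\le\eta_\ell(x)\le K$ if $\ell=\out$;
\item[C4.] $\pre_\eta(\ell,x)\le\eta_\ell(x)-\epsilon$ if $\ell\ne\out$.
\end{itemize}
The class \LRAPP{} consists of the programs that have an LRSM for some linear invariant.
\end{definition}

Lowering $\epsilon$, raising $K$ and lowering $K'$ all preserve these conditions. We therefore fix $\epsilon=1$ and $K=-1$, and let $K'$ be any real number.

\section{\LRAPP: Qualitative Analysis}

Given a program and a linear invariant $I$, \emph{realizability} asks whether an LRSM for $I$ exists, and \emph{synthesis} asks to produce one if it does.

\begin{theorem}[Main theorem of~\cite{CFNH}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For arbitrary \APP s, realizability and synthesis reduce to solving a system of quadratic constraints, and can be done in polynomial space.
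\item For \APP s without angelic locations, they reduce to solving a system of linear constraints, and can be done in polynomial time.
\item Realizability is \NP-hard, already for \APP s with simple guards and with neither probabilistic nor demonic choice.
\end{enumerate}
\end{theorem}

\noindent\emph{Discussion and organization.}
Section~\ref{sec:upper} proves items 1 and 2 together, and Section~\ref{sec:lower} proves item 3. In item 1 the coefficients of the LRSM are output as real algebraic numbers, and the space bound counts work space.

\subsection{Algorithm and Upper Bounds}\label{sec:upper}

\noindent\emph{Solution overview.}
We read the definition of an LRSM as a list of statements of one shape, and replace each statement by an identity between affine functions. Besides linear programming in polynomial time~\cite{Sch}, we use two classical facts.

\begin{fact}[Farkas' Lemma, affine form~\cite{Sch}]\label{fact:farkas}
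Let $h,h_1,\dots,h_m$ be affine. If $\{h_1\ge0,\dots,h_m\ge0\}$ is nonempty and $h\ge0$ on it, then $h=y_0+\sum_i y_ih_i$ for some reals $y_0,\dots,y_m\ge0$.
\end{fact}

\begin{fact}[Renegar~\cite{Ren}; Canny~\cite{Can} for existential sentences]\label{fact:reals}
Consider prenex formulas over the reals with rational polynomials of degree at most two and a fixed number of quantifier blocks. Such sentences can be decided in polynomial space. Such formulas can be converted to equivalent quantifier-free ones in polynomial work space.
\end{fact}

Renegar states his bounds as polynomial parallel time, which gives polynomial work space by the usual simulation~\cite{Bor}.

\begin{lemma}[An angel is a coin]\label{lem:coin}
Let $H$ be a nonempty cell defined by strict or non-strict inequalities on $g_1,\dots,g_m$, and let $f_1,\dots,f_k$ be affine. Then $\max_j f_j\ge0$ on $H$ if and only if there are reals $p_j,y_i\ge0$ with
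\begin{equation}\label{eq:coin}
\sum_{j=1}^k p_j=1
\qquad\text{and}\qquad
\sum_{j=1}^k p_jf_j=y_0+\sum_{i=1}^m y_ig_i\quad\text{identically.}
\end{equation}
\end{lemma}

\begin{proof}
If~\eqref{eq:coin} holds, then $\max_jf_j\ge\sum_jp_jf_j\ge0$ on $H$.

Conversely, suppose $\max_jf_j\ge0$ on $H$, and fix $x^\circ\in H$. If all $g_i(x)\ge0$, then $(1-s)x+sx^\circ\in H$ for $0<s\le1$, so $\max_jf_j(x)\ge0$ by continuity. Hence $t\ge0$ on the nonempty polyhedron
\[
\{(x,t)\mid g_i(x)\ge0\text{ for all }i,\ \ t-f_j(x)\ge0\text{ for all }j\}.
\]
Fact~\ref{fact:farkas} gives $t=y_0+\sum_iy_ig_i+\sum_jp_j(t-f_j)$ with non-negative multipliers. The coefficients of $t$ give $\sum_jp_j=1$, and cancelling $t$ leaves~\eqref{eq:coin}.
\end{proof}

\paragraph{Algorithm.}
The unknowns are $K'$ and the coefficients of the affine functions $\eta_\ell$. An \emph{obligation} $(H;f_1,\dots,f_k)$ is the statement that $\max_jf_j\ge0$ on the cell $H$. For a transition $\tau=(\ell,f,\ell')$ put
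\[
s_\tau(x)=\eta_\ell(x)-\eta_{\ell'}(f(x,\bar r))-1 .
\]
\begin{enumerate}
\item For every location $\ell$ and cell $H\in I(\ell)$, list the following obligations, where $\tau$ ranges over the transitions leaving $\ell$.
\[
\begin{array}{lll}
\text{C2} & \ell\ne\out & (H;\ \eta_\ell)\\
\text{C3} & \ell=\out & (H;\ \eta_\ell-K')\text{ and }(H;\ -1-\eta_\ell)\\
\text{C4} & \ell\ne\out\text{ deterministic} & (H\cap G;\ s_\tau)\text{ for each $\tau$ and each cell $G$ of its guard}\\
 & \ell\text{ demonic} & (H;\ s_\tau)\text{ for each }\tau\\
 & \ell\text{ probabilistic} & (H;\ \sum_\tau\Pr(\tau)\,s_\tau)\\
 & \ell\text{ angelic} & (H;\ (s_\tau)_\tau)
\end{array}
\]
\item Discard the obligations whose cell is empty.
\item Replace each remaining obligation by~\eqref{eq:coin}, with its own fresh unknowns $p_j,y_i\ge0$, by equating coefficients. If $k=1$, substitute $p_1=1$. Solve the resulting system.
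\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
Step 1 restates C2--C4, and obligations on empty cells are vacuous. By Lemma~\ref{lem:coin}, the LRSMs for $I$ are therefore exactly the $\eta$-parts of the solutions of the system.

The system is built in polynomial time. Only step 2 needs comment. Replace each strict inequality $g>0$ of a cell by $g\ge t$, add $t\le1$, and maximize $t$. The cell is nonempty exactly when this linear program has a positive optimum.

The $g_i$ are known, and the coefficients of the $f_j$ are affine in the unknowns. So the only nonlinear terms come from the products $p_jf_j$. They are quadratic, and they occur only when $k>1$, that is, at angelic locations. Without such locations we have a linear program, which proves item 2.

In general, Fact~\ref{fact:reals} decides in polynomial space whether the solution set $S$ is nonempty. It also yields a solution. Since $S$ is closed, if it is nonempty it has a unique point $z$ at which the tuple $(\|z\|^2,z)$ is lexicographically least. Each coordinate of this point is defined by an $\exists\forall$ formula of polynomial size and degree two. Eliminating the quantifiers describes that coordinate exactly, as the only solution of a quantifier-free formula in one variable. This proves item 1.
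\end{proof}

\begin{remark}
Once the weights $p$ are fixed, the angelic obligation becomes the probabilistic one with $\Pr=p$. The quadratic system is thus a linear system in which the biases of some coins are unknown. Each cell needs its own coin: for $f_1=x-1$ and $f_2=-x$, the cell $\{x=0\}$ forces $p=(0,1)$, while $\{x=1\}$ forces $p=(1,0)$.
\end{remark}

\subsection{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Let $\psi$ be a 3-CNF formula over $x_1,\dots,x_n$. Read the literal $\neg x_i$ as $1-x_i$, and let $C_j(x)$ be the sum of the literals of the $j$-th clause. Starting from $x=0$, run
\[
\textbf{while}\ \bigvee_j C_j(x)\le0\kw{do}Q_1;\dots;Q_n\ \textbf{od},
\qquad
Q_i=\textbf{if angel then}\ x_i:=0\kw{else}x_i:=1\ \textbf{fi}.
\]
The guard is simple and its negation is a single cell, so the normalized game structure is built in polynomial time. Let $I$ be the cube $[0,1]^n$ at every location. Write $\ell_i$ for the angelic location of $Q_i$, $\ell_{i,b}$ for the assignment $x_i:=b$, and $\ell_{n+1}$ for the loop test. We show that an LRSM for $I$ exists if and only if $\psi$ is satisfiable.

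Suppose $\eta$ is an LRSM, and let the angel always pick a successor of least $\eta$. Until the run ends, $\eta$ is non-negative and drops by at least $1$ per step. So the run ends. It does so at some $x\in\{0,1\}^n$ with all $C_j(x)>0$, and this $x$ satisfies $\psi$.

Conversely, let $\nu\in\{0,1\}^n$ satisfy $\psi$. Put $d_j(x)=x_j$ if $\nu_j=0$ and $d_j(x)=1-x_j$ if $\nu_j=1$, so that $d_j(x)=|x_j-\nu_j|$ on the cube. Let $\eta_{\out}=-1$ and
\begin{align*}
\eta_{\ell_i}(x)&=(2n+1)\sum_{j<i}d_j(x)+2(n+1-i) &&(1\le i\le n+1),\\
\eta_{\ell_{i,b}}(x)&=\eta_{\ell_{i+1}}(x[x_i:=b])+1 &&(1\le i\le n,\ b\in\{0,1\}).
\end{align*}
Conditions C1--C3 are immediate, and C4 holds at $\ell_{i,b}$ by definition. At $\ell_i$ with $i\le n$, the choice $b=\nu_i$ sets $d_i$ to $0$, so $\eta_{\ell_{i,\nu_i}}=\eta_{\ell_i}-1$.

It remains to check C4 at $\ell_{n+1}$. Leaving the loop takes $\eta$ from a non-negative value to $-1$. If the loop is entered from a point $x$ of the cube, then all literals of some clause vanish at $x$. One of them equals $1$ at $\nu$, so some $d_j(x)=1$. Hence $\eta_{\ell_{n+1}}(x)\ge2n+1=\eta_{\ell_1}(x)+1$.
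\end{proof}

This completes the proof of the main theorem.

\section{\LRAPP: Quantitative Analysis}\label{sec:quant}

We first recall the remaining notions from~\cite{CFNH}. An LRSM is \emph{bounded} if, for some $c\ge1$, it changes by at most $c$ in absolute value on every step between configurations of the invariant. \emph{Bounded} \LRAPP{} consists of the programs that have such an LRSM. An angelic scheduler is \emph{compatible} with $\eta$ if it always picks a successor of least $\eta$.

A number $B$ is a \emph{concentration bound} if there are $c_1,c_2>0$ such that
\[
\inf_\sigma\sup_\pi\Prob^{\sigma,\pi}(T>t)\le c_1e^{-c_2t}\qquad\text{for all }t\ge B.
\]
The \emph{approximation problem} takes as input a program, an invariant, a bounded LRSM with its bound $c$, and $\delta>0$. It asks for $\inf_\sigma\sup_\pi\E^{\sigma,\pi}[T]$ up to an additive error $\delta$, where $\sigma$ ranges over compatible schedulers. By \emph{discrete} choices we mean finite, explicitly listed distributions.

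\begin{theorem}[{\cite[Theorem~5]{CFNH}}]\label{thm:quant}
For programs in bounded \LRAPP:
\begin{enumerate}
\item A concentration bound of at most exponential magnitude can be computed in polynomial space, and in polynomial time if there are no angelic locations.
\item With discrete choices, the approximation problem is solvable in doubly exponential time. It has no polynomial-time algorithm unless $\mathsf P=\PSPACE$, even for deterministic programs.
\end{enumerate}
\end{theorem}

\subsection{Concentration of the Termination Time}

\begin{lemma}\label{lem:tail}
Let $\eta$ be an LRSM with bound $c$ and initial value $W=\eta_{\ell_0}(x_0)$, and put $\theta=1/(2c^2)$. For every compatible $\sigma$, every $\pi$ and every integer $k\ge0$,
\[
\Prob^{\sigma,\pi}(T>k)\le e^{\theta(W-k/2)}.
\]
\end{lemma}

\begin{proof}
Let $X_k$ be the value of $\eta$ after $k$ steps, and let $\Delta=X_{k+1}-X_k$. Condition on a history of $k$ steps with $T>k$. Then $X_k\ge0$ and $|\Delta|\le c$. Also $\E[\Delta]\le-1$, by C4, by compatibility, and because affine maps commute with expectation. Since $e^u\le1+u+u^2$ for $|u|\le1$,
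\[
\E[e^{\theta\Delta}]\le1-\theta+\theta^2c^2=1-\theta/2\le e^{-\theta/2}.
\]
So the unconditional means $M_k=\E[e^{\theta X_k}\mathbf 1_{T>k}]$ satisfy $M_{k+1}\le e^{-\theta/2}M_k$. Therefore $\Prob(T>k)\le M_k\le e^{\theta W-\theta k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}, item 1]
Lemma~\ref{lem:tail} gives the required inequality for all real $t\ge0$, with $c_1=e^{\theta(W+1/2)}$ and $c_2=\theta/2$. So $B=0$ is already a concentration bound.
\end{proof}

\begin{remark}
The information thus lies in the constants $W$ and $c$, and these can be computed within the same resources. Suppose the range of $r$ is given as a finite union of cells. Add an unknown $c\ge1$ to the algorithm of Section~\ref{sec:upper}. For each transition $(\ell,f,\ell')$, add the two obligations
\[
\Bigl(\{(x,r)\mid x\in H\cap G,\ r\in R,\ f(x,r)\in H'\};\ \ c\pm\bigl(\eta_{\ell'}(f(x,r))-\eta_\ell(x)\bigr)\Bigr)
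\]
for all cells $H\in I(\ell)$, $H'\in I(\ell')$, $G$ of the guard (if there is one), and $R$ of the range. These obligations say exactly that $\eta$ has bound $c$, and they yield linear constraints. Without angelic locations, the computed $W$ and $c$ have polynomially many bits. With angelic locations we make no claim about their size.
\end{remark}

\subsection{Complexity of Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:quant}, item 2]
\emph{Upper bound.} Let $N=\lceil 2W+8/(\theta^2\delta)\rceil$, which is at most exponential in the input size. We use Lemma~\ref{lem:tail} with $e^{-u}\le1/u$ for $u>0$ and $1-e^{-\theta/2}\ge\theta/4$. For all compatible $\sigma$ and all $\pi$,
\[
0\le\E[T]-\E[\min(T,N)]=\sum_{k\ge N}\Prob(T>k)\le\frac{e^{-\theta(N/2-W)}}{1-e^{-\theta/2}}\le\frac{4}{\theta^2(N/2-W)}\le\delta .
\]
It therefore suffices to compute $\inf_\sigma\sup_\pi\E[\min(T,N)]$. Backward induction on the tree of executions of depth $N$ does this exactly, with the angel restricted to successors of least $\eta$. The branching of the tree and the bit lengths of the numbers are at most exponential, so the time is doubly exponential.

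\emph{Lower bound.} Fix a deterministic polynomial-space machine that always halts, and an input word. Encode its configurations by $d$ bits, with $d$ polynomial, so that one bit $z$ marks acceptance. Let halting configurations be their own successors. One step of the machine is computed by a NOR circuit that can be built in polynomial time.

Let $Q$ evaluate this circuit, using $\textbf{if}\ u+v\le0\kw{then}w:=1\kw{else}w:=0\ \textbf{fi}$ for each gate, and then copy the outputs to the inputs. From the start configuration and $m=2^d$, run
\[
\textbf{while}\ m\ge1\kw{do}Q;\ m:=m-1\ \textbf{od};\quad
\textbf{if}\ z\ge1\kw{then}\textbf{skip};\ \textbf{skip}\kw{else}\textbf{skip}\ \textbf{fi}.
\]
Every iteration takes the same number $q$ of steps, counting the test. The machine halts within $2^d$ steps. So $T=2^dq+4$ if it accepts and $T=2^dq+3$ otherwise, and $\delta=1/3$ tells these cases apart.

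As the invariant take $m\ge1$ in the loop body and $m\ge0$ elsewhere. Let $\eta=qm+4-j$ at the locations $j$ steps into an iteration, where $0\le j<q$ and $j=0$ is the loop test. Let $\eta=3$ at the test of $z$, let $\eta$ count the remaining skips at each \textbf{skip}, and let $\eta_{\out}=-1$. Then C1--C3 hold, and within the invariant every step before termination lowers $\eta$ by an amount in $[1,q+1]$. So $\eta$ is a bounded LRSM, and we have a valid instance.
\end{proof}

\section{Related Work}

The closest work is~\cite{CFNH}. The model, both theorems, the template method, the 3-SAT program, and the use of unfolding and of a clocked machine simulation all come from that paper. Its lemmas on strict inequalities and on emptiness survive here as short steps in Section~\ref{sec:upper}. Its certificate for the 3-SAT program also measures the distance to a satisfying assignment. What we contribute is the uniform encoding, the simpler certificate, and the direct arguments of Section~\ref{sec:quant}. We do not reprove its Hoeffding and Bernstein estimates, whose constants are better than those of Lemma~\ref{lem:tail}.

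Lemma~\ref{lem:coin} is a classical kind of statement: it is a polyhedral form of the minimax theorem and of the theorem of the alternative of Fan, Glicksberg and Hoffman~\cite{FGH}. Its weights $p$ correspond to normalized Motzkin multipliers in~\cite{CFNH}. Lemma~\ref{lem:tail} is the exponential drift argument of Hajek~\cite{Haj}. Exponential supermartingales for programs are studied in~\cite{WSF}.

Later work extends template-based synthesis to lexicographic supermartingales~\cite{ACN}, reachability probabilities~\cite{TOUH} and polynomial games~\cite{CGK}. We know of no other proof of Theorem~\ref{thm:main} there or elsewhere. Two recent preprints~\cite{Mei,OAI} announce that the existential theory of the reals lies in the counting hierarchy. That would improve the bound for realizability in item 1, through either encoding. We do not rely on it.

\section{Conclusion and Future Work}

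The upper bounds for LRSM synthesis follow from one use of Farkas' Lemma, and the lower bound from one explicit ranking function. The encoding also shows where the difficulty sits: the problem becomes a linear program once the biases of the angel's coins are known. It would be interesting to determine whether finding these biases is complete for the existential theory of the reals.

\begin{thebibliography}{99}
\small

\bibitem{ACN} S.~Agrawal, K.~Chatterjee, P.~Novotn\'y. Lexicographic ranking supermartingales: an efficient approach to termination of probabilistic programs. POPL 2018. arXiv:1709.04037.

\bibitem{Bor} A.~Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.} 6 (1977), 733--744.

\bibitem{Can} J.~Canny. Some algebraic and geometric computations in PSPACE. STOC 1988.

\bibitem{CS13} A.~Chakarov, S.~Sankaranarayanan. Probabilistic program analysis with martingales. CAV 2013.

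\bibitem{CFNH} K.~Chatterjee, H.~Fu, P.~Novotn\'y, R.~Hasheminezhad. Algorithmic analysis of qualitative and quantitative termination problems for affine probabilistic programs. arXiv:1510.08517; POPL 2016, 327--342; \emph{ACM TOPLAS} 40(2) (2018), article 7.

\bibitem{CGK} K.~Chatterjee, E.~K.~Goharshady, M.~Karrabi, M.~Seeliger, D.~\v{Z}ikeli\'c. Automated approach for solving infinite-state polynomial reachability games. arXiv:2605.10169, 2026.

\bibitem{CS01} M.~Col\'on, H.~Sipma. Synthesis of linear ranking functions. TACAS 2001.

\bibitem{FGH} K.~Fan, I.~Glicksberg, A.~J.~Hoffman. Systems of inequalities involving convex functions. \emph{Proc. Amer. Math. Soc.} 8 (1957), 617--622.

\bibitem{Haj} B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.} 14 (1982), 502--525.

\bibitem{Mei} A.~Meiburg. $\exists\mathbb{R}\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

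\bibitem{OAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, github.com/openai/math, 2026.

\bibitem{PR04} A.~Podelski, A.~Rybalchenko. A complete method for the synthesis of linear ranking functions. VMCAI 2004.

\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{J. Symbolic Comput.} 13 (1992), 255--352.

\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{TOUH} T.~Takisaka, Y.~Oyabu, N.~Urabe, I.~Hasuo. Ranking and repulsing supermartingales for reachability in probabilistic programs. arXiv:1805.10749, 2018.

\bibitem{WSF} J.~Wang, Y.~Sun, H.~Fu, M.~Huang, A.~K.~Goharshady, K.~Chatterjee. Concentration-bound analysis for probabilistic programs and probabilistic recurrence relations. arXiv:2008.00425, 2020.

\end{thebibliography}

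\end{document}
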